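\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ds}{\mbox{\rm(D$^*$)}}

\begin{document}

\title{Minimal solutions of semilinear parabolic equations with general
measure data and discontinuous generalized BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract:} We study divergence form parabolic equations
with right-hand side $f(u,\sigma\nabla u)+g(u)\mu$, where $\mu$ is any positive
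measure of finite weighted mass. If $\mu$ charges no polar set, then minimal
and maximal solutions exist for integrable data and for continuous $g$ subject
only to a one-sided bound and local integrability. They are represented by the
extremal solutions of a generalized BSDE whose driving functional may have
arbitrary jumps. The condition on $\mu$ is necessary. Among functions $g=g(y)$
with finite limits at infinity, we find exactly those for which the equation
has a solution for every measure, and those for which it has a minimal one. As
an application we obtain error bounds for the homographic approximation of the
obstacle problem.}
\medskip\\
{\small{\bf Keywords:} Semilinear parabolic equation, Measure data, Minimal
solution, Generalized BSDE, Polar set, Homographic approximation.}
\medskip\\
{\small{\bf Mathematics Subject Classification:} Primary 35K58, 35R06, 60H30,
Secondary 35K85, 60J45}

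\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{main}
\frac{\partial u}{\partial t}+L_tu=-f_u-g(u)\mu,\qquad u(T)=\varphi,
\end{equation}
in which $\mu$ is a positive measure on $Q=(0,T]\times\R^d$,
$f_u=f(\cdot,u,\sigma\nabla u)$ and
\begin{equation}\label{op}
L_t=\tfrac12\operatorname{div}(a\nabla\,\cdot\,)+b\cdot\nabla .
\end{equation}
The coefficients are measurable in $(t,x)$, the matrix $a$ is symmetric,
$\Lambda^{-1}I\le a\le\Lambda I$, $|b|\le\Lambda$ and $\sigma=a^{1/2}$.

Klimsiak \cite[Theorem 4.7]{K} proved that (\ref{main}) has a minimal solution,
and that this solution yields the minimal solution of a generalized backward
stochastic differential equation (GBSDE). He assumed that the data are square
integrable, $f$ is continuous with linear growth, $g$ is bounded and
continuous, and $\mu\in L^2(0,T;H^{-1}_\varrho)$. The last condition makes the
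additive functional $A^\mu$ of $\mu$ continuous and square integrable.

Later work reached diffuse measures, that is, measures which charge no polar
set. For $g\equiv1$ see \cite{KSPA,KJFA,KRJEE,PPP}. For nonlinear $g$ the
closest result is due to Klimsiak and Rozkosz \cite[Section 3]{KR}. It covers
integrable data and a much wider class of operators, but requires that $g$ be
nonincreasing, $A^\mu$ be continuous and $f$ be independent of the gradient.

For the operators (\ref{op}) we remove these three restrictions, and then also
the assumption that $\mu$ is diffuse. Throughout, $\varphi$ and $\mu$ are only
integrable against a weight, and $f$ is continuous with linear growth and an
integrable free term.

The first question is the meaning of $g(u)\mu$, since $u$ may be discontinuous
or unbounded near $\mu$-almost every point. We evaluate $g(u)$ at $(t,x)$ by its
approximate limit over the cylinders $(t-r^2,t)\times B(x,r)$. This gives the
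usual notion when $A^\mu$ is continuous. For $\mu=\delta_{t_0}\otimes dx$ it gives
the implicit jump condition $u(t_0-)=u(t_0)+g(u(t_0-))$. The explicit condition
would destroy the comparison principle even for decreasing $g$, because
$y+g(y)$ need not be increasing.

Our first main result, Theorem \ref{thA}, deals with an arbitrary diffuse
$\mu$. Let $g$ be continuous in $y$, satisfy a local integrability condition
(automatic if $g=g(y)$), and obey $yg(t,x,y)\le\beta(t,x)|y|$ with $\beta$
integrable. Then (\ref{main}) has a minimal solution $u$. If $X$ is the
diffusion generated by $L_t$, then $(u(t,X_t),\sigma\nabla u(t,X_t))$ is the
minimal solution of
\begin{equation}\label{bsde}
Y_t=\varphi(X_T)+\int_t^Tf(s,X_s,Y_s,Z_s)\,ds
+\int_t^Tg(s,X_s,Y_{s-})\,dA^\mu_s-\int_t^TZ_s\,dB_s .
\end{equation}
The class of measures is optimal: the conclusion fails for every $\mu$ which is
not diffuse. The one-sided bound cannot be relaxed by any factor tending to
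infinity with $|y|$.

Our second main result, Theorems \ref{thB} and \ref{thC}, treats all measures.
For a continuous $g=g(y)$ with finite limits $g(\pm\infty)$ it gives a complete
answer. Problem (\ref{main}) has a solution for all $\varphi,f,\mu$ if and only
if
\begin{enumerate}
\item[(S)] $g(-\infty)<0$, or $g(+\infty)>0$, or $g\equiv0$.
\end{enumerate}
It has a minimal solution for all $\varphi,f,\mu$ if and only if
\begin{enumerate}
\item[(M)] $g(-\infty)<0$, or else $g\ge0$ and the set of zeros of $g$ in
$[-\infty,\infty]$ is empty or of the form $[-\infty,y_0]$ with
$-\infty\le y_0\le\infty$.
\end{enumerate}
In the last section we apply the theory to the homographic approximation of
\cite{BN,K,Pa}. For integrable data and obstacles which may jump in time, we
obtain the rate $n^{-1/2}$, both pointwise and in the energy norm.

Several ingredients come from earlier work. One-sided limits of parabolic
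potentials go back to the coparabolic fine limits of Doob \cite{Doob} and the
precise versions of Pierre \cite{Pi}, and left limits along $X$ are used for
obstacle problems in \cite{KSPA,KRJEE}. Section \ref{sec2} is thus largely
classical in substance, but we prove its statements in the form we need. The
value of the nonlinearity at infinity multiplies the concentrated part of the
measure already in the elliptic theory of Murat and Porretta \cite{MP}. We
approximate $f$ as in \cite{LSM}, and we borrow from \cite{RTY} the idea of
requiring Doob's class (D) under a family of measures. Non-Markovian BSDEs
with a discontinuous driving process are studied in \cite{Ba,PPS}, for Lipschitz
generators and sufficiently small jumps, and in \cite{EHO}, where maximal
solutions are constructed between two given barriers. Our construction
replaces Lipschitz approximation of $g$ by an iteration with running minima of
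$g$, and this is why the size of the jumps plays no role.
\medskip

{\it Notation.} Points of $Q$ are denoted by $\xi$, $m$ is the Lebesgue measure
on $Q$, $\int_s^t=\int_{(s,t]}$ and $\sgn(0)=-1$. We fix a weight $w>0$ on
$\R^d$ such that $\int w\,dx=1$ and $\log w$ is Lipschitz. For $\lambda\ge0$ put
\[
\|\varphi\|=\int|\varphi|w\,dx,\qquad
\|\nu\|_\lambda=\int_Qe^{\lambda t}w\,d|\nu|,\qquad
|u|_\lambda=\int_Qe^{\lambda t}(|u|+|\nabla u|)w\,dm,
\]
and $\|\nu\|=\|\nu\|_0$. The spaces $L^1_w$, $\MM$ and $\VV$ consist of the
Borel functions $\varphi$, signed Radon measures $\nu$ and functions $u$ for
which the respective norms are finite. $\MM^+$ is the positive cone of $\MM$.
Convergence in $\mu$-measure refers to the finite measure $w\mu$. The letter
$C$ stands for various constants.

\section{Potentials and additive functionals}\label{sec2}

We use the following known facts. By \cite{Ar}, $L_t$ has a fundamental
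solution $p(s,x,t,y)$, $s<t$. It is a jointly continuous transition probability
density, solves $(\partial_s+L_s)p=0$ weakly in $(s,x)$, and satisfies
\begin{equation}\label{aron}
C^{-1}(t-s)^{-d/2}e^{-C|x-y|^2/(t-s)}\le p(s,x,t,y)\le
C(t-s)^{-d/2}e^{-|x-y|^2/(C(t-s))}.
\end{equation}
We put $p=0$ for $s\ge t$ and $S_r\psi(s,x)=\int p(s,x,r,y)\psi(y)\,dy$. Let
$(X,P_{s,x})$ be the corresponding Markov family on $\Omega=C([0,T];\R^d)$ and
let $P=\int P_{0,x}w(x)\,dx$. Let $\FF^0_t=\sigma(X_r,r\le t)$, with usual
augmentation $\FF_t$. There is a Brownian motion $B$ such that every local
martingale is the sum of its initial value and a stochastic integral with
respect to $B$ \cite{Le}. For bounded $\psi$,
\begin{equation}\label{roz}
S_r\psi(t,X_t)=S_r\psi(0,X_0)+\int_0^t\sigma\nabla S_r\psi(s,X_s)\,dB_s,
\quad t<r
\end{equation}
(see \cite{Ro} and \cite[Section 3]{KSPA}). The same holds on $[s,T]$ under
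$P_{s,x}$. Under $P$ the variable $X_t$ has a density $q(t,\cdot)$, and
$C^{-1}w\le q\le Cw$ by (\ref{aron}).

For $\varphi\in L^1_w$ and $\nu\in\MM$ set
\[
G\nu(s,x)=\int_Qp(s,x,\xi)\,\nu(d\xi),\qquad U(\varphi,\nu)=S_T\varphi+G\nu .
\]
We give these functions the value $0$ where they are undefined in
$[-\infty,\infty]$, and put $U(\varphi,\nu)(T,\cdot)=\varphi$. We always use
these pointwise versions. For $u=U(\varphi,\nu)$ we write
\[
Y^u_t=u(t,X_t),\qquad Z^u_t=\sigma\nabla u(t,X_t).
\]
The process $Y^{U(\varphi,0)}$ is a continuous martingale. If $\nu\ge0$, then
$G\nu$ is excessive for the space-time process, so $Y^{G\nu}$ is a nonnegative
c\`adl\`ag supermartingale \cite[Theorem II.2.12]{BG}. It vanishes at $T$, and
$EY^{G\nu}_0=\int q\,d\nu$. Hence every $Y^u$ is finite and c\`adl\`ag.

We call $f$ {\it Lipschitz} if it is Lipschitz in $(y,z)$ uniformly in $\xi$
and $f(\cdot,0,0)m\in\MM$.

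\begin{lemma}\label{lin}
\begin{enumerate}
\item[\rm(i)] $|U(\varphi,\nu)|_\lambda\le\varepsilon(\lambda)
(e^{\lambda T}\|\varphi\|+\|\nu\|_\lambda)$, where $\varepsilon(\lambda)\to0$
as $\lambda\to\infty$. The function $\varepsilon$ depends on $w$ only through
the Lipschitz constant of $\log w$.
\item[\rm(ii)] If the measures $w|\nu_n|$ are bounded and tight on
$[0,T]\times\R^d$, then $\{G\nu_n\}$ is relatively compact in $\VV$.
\item[\rm(iii)] If $f$ is Lipschitz, then $u=U(\varphi,f_um+\nu)$ has a unique
solution $u\in\VV$. It is a Lipschitz function of $U(\varphi,\nu)\in\VV$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi=(t,y)$ and $r^2\le T$. Cover the strip $\{r^2<t-s\le4r^2\}$ by
cylinders of radius $r$. On each of them apply Caccioppoli's inequality, the
Schwarz inequality and (\ref{aron}). This shows that the integral of
$(p+|\nabla p|)(\cdot,\xi)w$ over the strip is at most $Crw(y)$. Summation over
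dyadic $r$ gives
\begin{equation}\label{ker}
\int_{\{s>t-\delta\}}(p+|\nabla p|)(s,x,\xi)w(x)\,dx\,ds\le C\sqrt\delta\,w(y),
\quad0<\delta\le T.
\end{equation}
The same argument shows that the integral over $\{|x|>R\}$ tends to $0$ as
$R\to\infty$, locally uniformly in $\xi$. If $\xi'\to\xi$, then
$p(\cdot,\xi')-p(\cdot,\xi)$ is a solution on $\{s<t-\delta/2\}$ which tends to
$0$ locally uniformly. Its gradient therefore tends to $0$ in
$L^2(\{s<t-\delta,|x|<R\})$.

Thus $\xi\mapsto p(\cdot,\xi)/w(y)$ is a bounded continuous map of
$[0,T]\times\R^d$ into $\VV$, and $G\nu$ is its Bochner integral against
$w\nu$. This proves (ii), because compact sets have compact closed absolutely
convex hulls. Since $S_T\varphi=G(\delta_T\otimes\varphi\,dx)$, estimate
(\ref{ker}) gives (i) with
$\varepsilon(\lambda)=C\inf_\delta(\sqrt\delta+e^{-\lambda\delta})$. Part (iii)
follows from (i) and the contraction principle, with $\lambda$ large.
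\end{proof}

A Borel set $N\subset Q$ is {\it polar} if $\alpha(N)=0$ for every
$\alpha\in\MM^+$ with bounded $G\alpha$. A measure $\nu\in\MM$ is {\it diffuse}
if $|\nu|$ charges no polar set, and {\it concentrated} if it is carried by one.
By (\ref{aron}), points are polar.

We say that a measurable function $v$ has the {\it past limit}
$\hat v(\xi)\in[-\infty,\infty]$ at $\xi=(t,y)\in Q$ if, for every neighbourhood
$O$ of $\hat v(\xi)$,
\[
\lim_{r\to0}r^{-d-2}\,m\big(\{v\notin O\}\cap((t-r^2,t)\times B(y,r))\big)=0 .
\]
Past limits depend only on the a.e.\ class of $v$, and they preserve order.

To study them we reverse time. The kernel $q(s,x)p(s,x,t,y)/q(t,y)$ is a
continuous transition density from $(t,y)$ to $(s,x)$, and it satisfies bounds of
the form (\ref{aron}). It defines a Feller process with continuous paths. Let
$\Pi_\xi$ be its law on $\Omega$ when it starts at $\xi=(t,y)$, the path being
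constant on $[t,T]$. Then
\begin{equation}\label{bridge}
q(\xi)\,d\Pi_\xi=p(s,X_s,\xi)\,dP\quad\mbox{on }\FF^0_s,\quad s<t .
\end{equation}
Let $\PP^0$ be the $\sigma$-field on $(0,T]\times\Omega$ generated by the sets
$(s,T]\times\Gamma$, $\Gamma\in\FF^0_s$. For $\nu\in\MM^+$ define a finite
measure on $\PP^0$ by
$\KK^\nu(H)=\int_Qq(t,y)\Pi_{(t,y)}(H_t)\,\nu(dt\,dy)$. By (\ref{bridge}),
\begin{equation}\label{K}
\KK^\nu((s,T]\times\Gamma)=E(\one_\Gamma Y^{G\nu}_s),\quad\Gamma\in\FF^0_s .
\end{equation}
For $u=U(\varphi,\nu)$, the process
$\underline Y^u_t=\liminf_{\mathbb Q\ni s\uparrow t}Y^u_s$ (with $s<t$) is
$\PP^0$-measurable, and so is the corresponding upper limit. By Blumenthal's
zero-one law, $\underline Y^u_t$ is $\Pi_{(t,y)}$-a.s.\ equal to a constant
$\ell_u(t,y)$. The function $\ell_u$ is Borel.

\begin{lemma}\label{dom}
Let $\alpha\in\MM^+$, and let $v$ be a positive constant or the potential of a
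measure in $\MM^+$. Suppose that for $\alpha$-a.e.\ $\xi=(t,y)$, $\Pi_\xi$-a.s.,
$G\alpha(r,X_r)\le v(r,X_r)$ for rational $r<t$ arbitrarily close to $t$. Then
$G\alpha(s,\cdot)\le v(s,\cdot)$ a.e.\ for every $s\in[0,T)$.
\end{lemma}
\begin{proof}
Take finite sets $I_n\uparrow\mathbb Q\cap[s,T)$. Let $\tau_n$ be the first
$r\in I_n\cup\{T\}$ with $G\alpha(r,X_r)\le v(r,X_r)$. For $\Gamma\in\FF^0_s$,
(\ref{K}) and optional stopping give
\[
\KK^\alpha(\Gamma\cap\{t>\tau_n\})=E(\one_\Gamma Y^{G\alpha}_{\tau_n})
\le E(\one_\Gamma v(\tau_n,X_{\tau_n}))\le E(\one_\Gamma v(s,X_s)).
\]
By assumption the left-hand side increases to
$\KK^\alpha((s,T]\times\Gamma)=E(\one_\Gamma Y^{G\alpha}_s)$.
\end{proof}

\begin{proposition}\label{str}
\begin{enumerate}
\item[\rm(i)] Each $\nu\in\MM$ is uniquely the sum of a diffuse measure $\nu_d$
and a concentrated measure $\nu_c$. Each diffuse $\mu\in\MM^+$ is a countable
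sum of positive measures with bounded potentials.
\item[\rm(ii)] For diffuse $\mu\in\MM^+$ there is a predictable increasing
c\`adl\`ag process $A^\mu$, with $A^\mu_0=0$, such that for Borel $\theta\ge0$,
\begin{equation}\label{rev}
Y^{G(\theta\mu)}_s=E\Big(\int_s^T\theta(t,X_t)\,dA^\mu_t\Big|\FF_s\Big),\qquad
E\int_0^T\theta(t,X_t)\,dA^\mu_t=\int_Q\theta q\,d\mu .
\end{equation}
For concentrated $\nu\in\MM^+$, $Y^{G\nu}$ is a local martingale.
\item[\rm(iii)] Let $u=U(\varphi,\nu)$. Outside a polar set, $\hat u$ exists, is
finite and equals $\ell_u$. For every diffuse $\mu\in\MM^+$,
\begin{equation}\label{left}
\hat u(t,X_t)=Y^u_{t-},\quad dA^\mu\,dP\mbox{-a.e.}
\end{equation}
\item[\rm(iv)] $\hat u=+\infty$ $\nu_c^+$-a.e.\ and $\hat u=-\infty$
$\nu_c^-$-a.e.
\end{enumerate}
\end{proposition}
\begin{proof}
Step 1. Let $\alpha\in\MM^+$ have bounded potential, and let $A^\alpha$ be the
increasing process in the Doob--Meyer decomposition of $Y^{G\alpha}$. By
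(\ref{K}) and a monotone class argument,
\begin{equation}\label{dol}
\KK^\alpha(H)=E\int_0^TH_t\,dA^\alpha_t\quad
\mbox{for $\PP^0$-measurable }H\ge0 .
\end{equation}
Let $\Gamma_u\in\PP^0$ be the set of $(t,\omega)$ for which $Y^u_s$ has no finite
limit as $\mathbb Q\ni s\uparrow t$. It is evanescent under $P$, so
$\KK^\alpha(\Gamma_u)=0$ for all such $\alpha$. Hence the set
\[
N_u=\{(t,y):\Pi_{(t,y)}(\omega:(t,\omega)\in\Gamma_u)>0\}
\]
is polar.

Step 2. Let $\nu\in\MM^+$ and $\alpha=\one_{\{\ell_{G\nu}<k\}}\nu$. Lemma
\ref{dom} with $v=k$ and the lower semicontinuity of $G\alpha(s,\cdot)$ give
$G\alpha\le k$. The set $\{\ell_{G\nu}=\infty\}$ lies in $N_{G\nu}$, so it is
polar. This proves (i), uniqueness being obvious. It also shows that
\begin{equation}\label{conc}
\nu_c=\one_{\{\ell_{G\nu}=\infty\}}\nu,\qquad\nu\in\MM^+ .
\end{equation}

Step 3. Write a diffuse $\mu$ as $\sum\alpha_k$ according to (i), and put
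$A^\mu=\sum A^{\alpha_k}$. Then (\ref{dol}) holds for $\mu$. Since
$\KK^{\theta\mu}=\theta(t,X_t)\KK^\mu$, formula (\ref{K}) gives (\ref{rev}).

Let now $\nu\ge0$ be concentrated, and let $A$ be the predictable increasing
process with $A_0=0$ for which $Y^{G\nu}+A$ is a local martingale. This local
martingale is nonnegative, hence a supermartingale. By (\ref{K}) it follows that
$dA\,dP\le\KK^\nu$ on $\PP^0$. By (\ref{conc}), $\KK^\nu$ is carried by the
evanescent set $\Gamma_{G\nu}$. Thus $A=0$, and (ii) is proved.

Step 4. Let $\xi=(t,y)$ and suppose that $\Pi_\xi$-a.s.\
$Y^u_s\to\ell\in[-\infty,\infty]$ as $\mathbb Q\ni s\uparrow t$. We claim that
$\hat u(\xi)=\ell$. By (\ref{bridge}), $Y^u$ is $\Pi_\xi$-a.s.\ right continuous on
$[0,t)$. So $\Pi_\xi(Y^u_s\notin O)\to0$ as $s\uparrow t$, for every neighbourhood
$O$ of $\ell$. If $\delta r^2<t-s<r^2$, the density of $X_s$ under $\Pi_\xi$ is at
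least $c_\delta r^{-d}$ on $B(y,r)$. The proportion of $(t-r^2,t)\times B(y,r)$
on which $u\notin O$ is therefore at most
\[
\delta+C_\delta\sup_{t-r^2<s<t}\Pi_\xi(Y^u_s\notin O),
\]
and the claim follows. In particular $\hat u=\ell_u\in\R$ off $N_u$. Since
$\ell_u(t,X_t)=\underline Y^u_t$ holds $\KK^\mu$-a.e., (\ref{dol}) yields
(\ref{left}).

Step 5. To prove (iv) we may take $\varphi=0$, because
$\delta_T\otimes\varphi\,dx$ is diffuse. By symmetry, Step 4 and (\ref{conc}), it
suffices to show that $\nu^+$ does not charge
$\{\ell_{G\nu^+}=\infty,\ \ell_u<\infty\}$. If it does, this set contains a
compact $H$ with $\nu^+(H)>0=\nu^-(H)$. Let $O\supset H$ be open and let
$\xi=(t,y)\in H$. By (\ref{aron}), $G(\one_{O^c}\nu^-)$ is bounded near $\xi$.
Hence $\Pi_\xi$-a.s.\ there are rational $r_n\uparrow t$ such that, along
$(r_n,X_{r_n})$, the function $G\nu^+$ tends to infinity while
$G\nu^+-G(\one_O\nu^-)$ stays bounded above. For large $n$ we then have
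$G(\one_H\nu^+)\le2G(\one_O\nu^-)$ at these points. Applying Lemma \ref{dom} with
$s=0$ and integrating against $w$, we get
\[
0<\int_Hq\,d\nu^+\le2\int_Oq\,d\nu^- .
\]
The right-hand side tends to $0$ as $O\downarrow H$, which is a contradiction.
\end{proof}

By (\ref{rev}), a Borel property holds $\mu$-a.e.\ if and only if it holds at
$(t,X_t)$ $dA^\mu dP$-a.e. We use this without further comment, and we put
$\hat u=0$ on the exceptional set of (iii) when working with a diffuse measure.
For signed diffuse $\nu$ let $A^\nu=A^{\nu^+}-A^{\nu^-}$. By (\ref{rev}) and the
uniqueness of the Doob--Meyer decomposition,
$dA^{Fm+\theta\mu}_t=F(t,X_t)\,dt+\theta(t,X_t)\,dA^\mu_t$.

For a bounded predictable $\R^d$-valued process $c$, let $P^c$ be the Girsanov
transform of $P$ under which $B-\int_0^\cdot c_t\,dt$ is a Brownian motion. We
say that a process is of {\it class} \Ds\ if it is of class (D) under every
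$P^c$. This is so, for instance, if its supremum is square integrable.

\begin{proposition}\label{rep}
Let $u=U(\varphi,\nu)$. Then
\[
Y^u_t=\varphi(X_T)+A^{\nu_d}_T-A^{\nu_d}_t-\int_t^TZ^u_s\,dB_s,\quad t\in[0,T].
\]
If $\nu$ is diffuse, then $Y^u$ is of class \Ds.
\end{proposition}
\begin{proof}
By Proposition \ref{str}(ii) the formula holds with some integrand $Z$, which
we have to identify. Formula (\ref{roz}) extends to $\psi\in L^1_w$ by
truncation. Indeed, the martingales converge in $L^1$, so their integrands
converge in measure, and the gradients converge by (\ref{ker}). It remains to
treat $u=G\nu$ with $\nu\ge0$.

Let $\delta=T/n$ and $t_i=i\delta$, and let $\nu_i$ be the restriction of $\nu$
to $\{t_{i-1}<t\le t_i\}$. On $[t_{i-1},t_i)$ we have $u=v+G\nu_i$, where
$v=S_{t_i}u(t_i,\cdot)$. By (\ref{ker}), $|u-v|_0\le C\sqrt\delta\|\nu\|$.
On this interval the nonnegative supermartingale $Y^{G\nu_i}$ has the martingale
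part $M=\int_{t_{i-1}}^\cdot(Z-Z^v)\,dB$. The local martingale
$Y^{G\nu_i}_{t_{i-1}}+M$ is nonnegative, so the maximal inequality gives
$E\sup|M|^{1/2}\le C\|\nu_i\|^{1/2}$. By the H\"older and
Burkholder--Davis--Gundy inequalities,
\[
E\int_0^T|Z_t-Z^v_t|^{1/2}dt\le C\delta^{3/4}\sum_{i=1}^n\|\nu_i\|^{1/2}
\le C\delta^{1/4}\|\nu\|^{1/2}.
\]
Letting $n\to\infty$ we obtain $Z=Z^u$.

Let $\nu$ be diffuse and $|c|\le N$. By Proposition \ref{str}(i),
$|u|\le C_k+U(\varphi_k,\nu_k)$ with constants $C_k$ and nonnegative data such
that $\|\varphi_k\|+\|\nu_k\|\le2^{-k}$. Let
$v_k=U(\varphi_k,N|\sigma\nabla v_k|m+\nu_k)$ be given by Lemma \ref{lin}(iii).
Then $|Y^u|\le C_k+Y^{v_k}$ and $EY^{v_k}_0\le C2^{-k}$. By the first part,
$Y^{v_k}$ is a nonnegative $P^c$-supermartingale. Hence
$E^c(|Y^u_\tau|-C_k)^+\le C2^{-k}$ for all stopping times $\tau\le T$, which proves
uniform integrability.
\end{proof}

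\begin{remark}\label{sx}
Fix $s\in[0,T)$. Under $P$ the law of $X$ on $[s,T]$ is
$\int P_{s,x}q(s,x)\,dx$. By the Markov property and the uniqueness of the
Doob--Meyer decomposition, $A^\mu_t-A^\mu_s$ has a version which depends only on
the path on $[s,t]$. So the almost sure identities above hold on $[s,T]$ under
$P_{s,x}$ for a.e.\ $x$. The class \Ds\ property also holds under $P_{s,x}$ for
a.e.\ $x$, because in the last proof $v_k(s,x)\to0$ for a.e.\ $x$.
\end{remark}

\section{Generalized BSDEs}\label{sec3}

Let $f:Q\times\R\times\R^d\to\R$ and $g:Q\times\R\to\R$ be Borel functions, and
put $g^*(\xi,r)=\sup_{|y|\le r}|g(\xi,y)|$. Our hypotheses are as follows.
\begin{enumerate}
\item[(H1)] $\varphi\in L^1_w$ and $\mu\in\MM^+$.
\item[(H2)] $f$ is continuous in $(y,z)$, and
$|f(\xi,y,z)|\le\gamma(\xi)+K(|y|+|z|)$ with $\gamma m\in\MM^+$.
\item[(H3)] $g$ is continuous in $y$, and $yg(\xi,y)\le\beta(\xi)|y|$ with
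$\beta\ge0$ and $\beta\mu\in\MM^+$.
\item[(H4)] $\int_0^Tg^*(t,X_t,r)\,dA^{\mu_d}_t<\infty$ $P$-a.s.\ for every $r>0$.
\end{enumerate}
By (\ref{rev}), condition (H4) holds if each $g^*(\cdot,r)$ is $\mu_d$-integrable
on bounded sets. In particular it holds whenever $g$ does not depend on $\xi$.

In this section and the next, $\mu$ is diffuse and $A=A^\mu$. Consider pairs
$(Y,Z)$ such that $Y$ is adapted and c\`adl\`ag, $Z$ is predictable,
$\int_0^T|Z_t|^2dt<\infty$ a.s., and
\begin{equation}\label{sm}
dY_t=-dV_t+Z_t\,dB_t
\end{equation}
with $V$ of finite variation. Such a pair is a {\it supersolution} for the data
$(\varphi,f,g)$ if
\[
Y_T\ge\varphi(X_T),\qquad dV_t\ge f(t,X_t,Y_t,Z_t)\,dt+g(t,X_t,Y_{t-})\,dA_t .
\]
It is a {\it subsolution} if both inequalities are reversed, and a {\it solution}
of (\ref{bsde}) if both are equalities.

\begin{lemma}\label{mp}
Let $(Y,Z)$ satisfy {\rm(\ref{sm})}. Suppose that $Y_T\le0$, that $Y^+$ is of class
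\Ds, and that for some constant $N$,
\[
dV_t\le N(|Y_t|+|Z_t|)\,dt\quad\mbox{on the set }\{Y_{t-}>0\}.
\]
Then $Y\le0$.
\end{lemma}
\begin{proof}
By the Tanaka--Meyer formula \cite[Chapter IV]{Pr}, the process
$Y^+-\int_0^\cdot\one_{\{Y_{t-}>0\}}dY_t$ is increasing. Put
$c=N\one_{\{Z\ne0\}}Z/|Z|$. Then
\[
e^{Nt}Y^+_t-\int_0^te^{Ns}\one_{\{Y_{s-}>0\}}Z_s\,(dB_s-c_s\,ds)
\]
is increasing. Being of class (D) under $P^c$, the process $e^{Nt}Y_t^+$ is
therefore a $P^c$-submartingale. It is nonnegative and vanishes at $T$, so it is
zero.
\end{proof}

\begin{corollary}\label{cmp}
Let $f$ be Lipschitz and $g$ be nonincreasing in $y$. If $(Y,Z)$ is a
subsolution, $(Y',Z')$ is a supersolution and $(Y-Y')^+$ is of class \Ds, then
$Y\le Y'$.
\end{corollary}
\begin{proof}
On $\{Y_{t-}>Y'_{t-}\}$ we have $g(t,X_t,Y_{t-})\le g(t,X_t,Y'_{t-})$. Apply
Lemma \ref{mp} to $Y-Y'$.
\end{proof}

Using Lemma \ref{lin}(iii), define $\Psi\ge0$ by
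\[
\Psi=U\big(|\varphi|,(\gamma+K|\Psi|+K|\sigma\nabla\Psi|)m+\beta\mu\big).
\]

\begin{corollary}\label{low}
Assume {\rm(H1)--(H4)}. If $(Y,Z)$ is a supersolution and $Y^-$ is of class \Ds,
then $Y\ge-Y^\Psi$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{mp} to $-Y^\Psi-Y$. Where its left limit is positive we have
$Y_{t-}<0$, and so $g(t,X_t,Y_{t-})\ge-\beta(t,X_t)$. The $dt$-terms are
controlled by (H2).
\end{proof}

\section{Semilinear equations with diffuse measure data}\label{sec4}

The following definition applies to every $\mu\in\MM^+$. We call $u\in\VV$ a
{\it solution} of (\ref{main}) if there is a Borel function $\theta$ with
$\theta\mu\in\MM$ such that
\begin{equation}\label{def}
u=U(\varphi,f_um+\theta\mu)
\end{equation}
and, for $\mu$-a.e.\ $\xi$, the function $g(\xi,u(\cdot))$ has the past limit
$\theta(\xi)$ at $\xi$. A solution is {\it minimal} ({\it maximal}) if it lies
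a.e.\ below (above) every solution.

For diffuse $\mu$, Proposition \ref{str}(iii) shows that the condition on
$\theta$ just means $\theta=g(\cdot,\hat u)$ $\mu$-a.e. By (\ref{left}) and
Proposition \ref{rep}, $(Y^u,Z^u)$ is then a solution of (\ref{bsde}) and $Y^u$
is of class \Ds.

We start with bounded nonincreasing $g$. Put $j=\widehat{G\mu}-G\mu$. By
(\ref{left}) and Proposition \ref{rep}, $j(t,X_t)=\Delta A_t$ $dA\,dP$-a.e. Thus
$0\le j<\infty$ $\mu$-a.e., and in the same way
\begin{equation}\label{jump}
\hat u=u+\theta j\quad\mu\mbox{-a.e.}\qquad
\mbox{whenever }u=U(\varphi,Fm+\theta\mu).
\end{equation}

\begin{lemma}\label{mono}
Let $f$ be Lipschitz. For bounded $\theta$, let $u_\theta$ be the solution of
{\rm(\ref{def})} given by Lemma \ref{lin}{\rm(iii)}.
\begin{enumerate}
\item[\rm(i)] If $\theta_n$ are uniformly bounded and $\theta_n\to\theta$ weakly
in $L^2(w\mu)$, then $u_{\theta_n}\to u_\theta$ in $\VV$ and in $\mu$-measure.
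\item[\rm(ii)] If $g$ is bounded, and is continuous and nonincreasing in $y$,
then {\rm(\ref{main})} has a unique solution.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The functions $G((\theta_n-\theta)\mu)$ tend to $0$ at each point where
$G\mu<\infty$, hence $m$-a.e.\ and $\mu$-a.e. By Lemma \ref{lin}(ii) they tend to
$0$ in $\VV$, and by Lemma \ref{lin}(iii), $u_{\theta_n}\to u_\theta$ in $\VV$.
Put $v_n=G(|f_{u_{\theta_n}}-f_{u_\theta}|m)$. Then $EY^{v_n}_0\to0$, so
$\sup_tY^{v_n}_t\to0$ in probability. By (\ref{rev}),
$\int(v_n\wedge1)q\,d\mu\to0$. This proves (i).

(ii) Let $|g|\le k$. For $r\in\R$ the equation $J=g(\xi,r+Jj(\xi))$ has a unique
root $J(\xi,r)\in[-k,k]$, because $J-g(\xi,r+Jj(\xi))$ increases in $J$ with slope
at least one. The root is Borel in $\xi$ and continuous in $r$. The set
$\{|\theta|\le k\}\subset L^2(w\mu)$ is convex, and it is compact and metrizable
in the weak topology. By (i), the map $\theta\mapsto J(\cdot,u_\theta(\cdot))$ is
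weakly continuous on it. The Schauder--Tychonoff theorem provides a fixed point
$\theta$, and (\ref{jump}) gives $\theta=g(\cdot,\hat u_\theta)$. Uniqueness
follows from Corollary \ref{cmp}.
\end{proof}

The next lemma allows us to pass to monotone limits, in the past limits as well
as in the functions themselves.

\begin{lemma}\label{lim}
Assume {\rm(H1)--(H4)}. Let $u_n=U(\varphi,F_nm+\theta_n\mu)$ be a monotone
sequence such that $F_nm,\theta_n\mu\in\MM$ and
\begin{equation}\label{sign}
|F_n|\le\gamma+K(|u_n|+|\sigma\nabla u_n|)\ \ m\mbox{-a.e.},\qquad
\sgn(\hat u_n)\theta_n\le\beta\ \ \mu\mbox{-a.e.}
\end{equation}
\begin{enumerate}
\item[\rm(i)] Then $|u_n|\le\Psi$, $\sup_n\|\theta_n\mu\|<\infty$, and $u_n$
converges in $\VV$ to some $u$.
\item[\rm(ii)] Suppose also that $F_n\to F$ in $m$-measure, $\theta_n\to\theta$
$\mu$-a.e.\ and $|\theta_n|\le g^*(\cdot,\hat\Psi)$. Then
$Fm,\theta\mu\in\MM$, $u=U(\varphi,Fm+\theta\mu)$ and $\hat u_n\to\hat u$
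$\mu$-a.e.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $Y^n=Y^{u_n}$. By (\ref{sign}) and (\ref{left}), Lemma \ref{mp}
applies to $\pm Y^n-Y^\Psi$, so $|u_n|\le\Psi$.

The process $|Y^n|-\int_0^\cdot\sgn(Y^n_{t-})\,dY^n_t$ is increasing, and
$-\sgn(\hat u_n)\theta_n\ge|\theta_n|-2\beta$. We apply the product rule to
$e^{\lambda t}|Y^n_t|$, localize and take expectations. Since $Y^n$ is of class
(D), (\ref{rev}) gives
\[
\|\theta_n\mu\|_\lambda\le C(e^{\lambda T}\|\varphi\|+\|\beta\mu\|_\lambda
+\|F_nm\|_\lambda),
\]
with $C$ independent of $\lambda$. By Lemma \ref{lin}(i),
\[
\|F_nm\|_\lambda\le\|\gamma m\|_\lambda+C\varepsilon(\lambda)
(e^{\lambda T}\|\varphi\|+\|F_nm\|_\lambda+\|\theta_n\mu\|_\lambda).
\]
For $\lambda$ large these inequalities combine to give
\begin{equation}\label{mass}
\|F_nm\|+\|\theta_n\mu\|\le C(\|\varphi\|+\|\gamma m\|+\|\beta\mu\|).
\end{equation}
Here $C$ depends on $w$ only through the Lipschitz constant of $\log w$.

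Choose a Lipschitz function $\chi\ge1$ on $\R^d$ which tends to infinity so
slowly that the right-hand side of (\ref{mass}) stays finite for the weight
$\chi w$. One can take $\chi=1+\sum_k\min\{(|x|-R_k)^+,1\}$ with rapidly growing
$R_k$. Apply (\ref{mass}) to the weights $(\chi\wedge R)w$, whose normalization is
irrelevant, and let $R\to\infty$. It follows that the measures
$w(|F_n|m+|\theta_n|\mu)$ are tight. By Lemma \ref{lin}(ii) and monotonicity,
$u_n$ converges in $\VV$.

(ii) By (i), (\ref{sign}) and Vitali's theorem, $\|(F_n-F)m\|\to0$. By Fatou's
lemma, $\theta\mu\in\MM$. Put $v=U(\varphi,Fm+\theta\mu)$ and $W=Y^\Psi+|Y^v|$.

The paths of $Y^\Psi$ are bounded, so by (H4) the predictable increasing process
$\int_0^\cdot g^*(t,X_t,Y^\Psi_{t-})\,dA_t$ is finite. It is therefore locally
bounded. Choose stopping times $\tau_k\le T$ with $P(\tau_k<T)\to0$ such that it
is bounded at time $\tau_k$. Let
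\[
\eta_{n,k}=\int_0^T|F_n-F|(t,X_t)\,dt+\int_0^{\tau_k}|\theta_n-\theta|(t,X_t)\,dA_t .
\]
By dominated convergence, $E\eta_{n,k}\to0$ as $n\to\infty$. By Proposition
\ref{rep}, for $t\le\tau_k$,
\[
|Y^n_t-Y^v_t|\le E(W_{\tau_k}\one_{\{\tau_k<T\}}+\eta_{n,k}\,|\,\FF_t).
\]
Doob's inequality now gives
\[
\limsup_{n\to\infty}P(\sup_t|Y^n_t-Y^v_t|>\delta)\le
P(\tau_k<T)+\delta^{-1}E(W_{\tau_k}\one_{\{\tau_k<T\}}).
\]
Since $W$ is of class (D), the right-hand side tends to $0$ as $k\to\infty$. Thus
$Y^n\to Y^v$ uniformly in probability, and $u=v$ a.e. By (\ref{left}),
$\hat u_n\to\hat u$ in $\mu$-measure, and by monotonicity also $\mu$-a.e.
\end{proof}

\begin{theorem}\label{thA}
Assume {\rm(H1)--(H4)} and let $\mu$ be diffuse.
\begin{enumerate}
\item[\rm(i)] Problem {\rm(\ref{main})} has a minimal solution $u$.
\item[\rm(ii)] The pair $(Y^u,Z^u)$ solves {\rm(\ref{bsde})}, $Y^u$ is of class
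\Ds, and $Y^u\le Y$ for every supersolution $(Y,Z)$ with $Y^-$ of class \Ds. For
every $s\in[0,T)$ and a.e.\ $x$, the same is true on $[s,T]$ under $P_{s,x}$.
\item[\rm(iii)] The minimal solution is nondecreasing in $(\varphi,f,g)$. If $f$ is
Lipschitz and $g$ is nonincreasing in $y$, it is the only solution.
\end{enumerate}
There is also a maximal solution, with the symmetric properties.
\end{theorem}
\begin{proof}
For $n\ge0$ let
\[
f_n(\xi,y,z)=\inf_{(y',z')\in\mathbb Q^{1+d}}
\{f(\xi,y',z')+(K+n)(|y-y'|+|z-z'|)\}.
\]
These functions are Lipschitz, obey the bound in (H2), and increase to $f$
locally uniformly in $(y,z)$ (see \cite{LSM}).

Step 1. We construct functions $u_n$, each of the form $U(\psi,\nu)$ with $\nu$
diffuse, such that $|u_n|\le\Psi$ and $(Y^{u_n},Z^{u_n})$ is a subsolution for
$(\varphi,f_n,n\wedge g)$. By (H2) and (H3) we can take $u_0=-\Psi$. Given $u_n$,
set
\[
g_n(\xi,y)=n\wedge\min\{g(\xi,r):\hat u_n(\xi)\le r\le y\vee\hat u_n(\xi)\}.
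\]
This function is continuous and nonincreasing in $y$, it satisfies (H4), and
\begin{equation}\label{gn}
g_n(\cdot,\hat u_n)=n\wedge g(\cdot,\hat u_n),\qquad
g_n(\cdot,y)\le n\wedge g(\cdot,y)\quad\mbox{for }y\ge\hat u_n .
\end{equation}
For $y\ge\hat u_n$ and $0\le k\le\infty$ we also have
\begin{equation}\label{gs}
\sgn(y)\big(g_n(\cdot,y)\vee(-k)\big)\le\beta,\qquad
|g_n(\cdot,y)\vee(-k)|\le g^*(\cdot,|y|\vee|\hat u_n|).
\end{equation}
To check the first inequality, note that if $y>0$, then
$g_n(\cdot,y)\le g(\cdot,y)\le\beta$. If $y\le0$, then $g\ge-\beta$ on the whole
interval $[\hat u_n,y]$.

By Lemma \ref{mono}, for each $k\in\mathbb N$ there is a solution $u_{n,k}$ for
the data $(\varphi,f_n,g_n\vee(-k))$. By (\ref{gn}), $u_n$ gives a subsolution for
these data. Corollary \ref{cmp} shows that $u_{n,k}\ge u_{n,k+1}\ge u_n$. In view
of (\ref{gs}), Lemma \ref{lim}(i) applies to $\{u_{n,k}\}_k$. Moreover,
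\[
g_n(\cdot,\hat u_{n,k})\vee(-k)\to g_n(\cdot,\lim_k\hat u_{n,k})
\quad\mu\mbox{-a.e.},
\]
so Lemma \ref{lim}(ii) applies as well. Hence $u_{n+1}=\lim_ku_{n,k}$ is a
solution for $(\varphi,f_n,g_n)$, and $u_n\le u_{n+1}\le\Psi$. By (\ref{gn}) it
gives a subsolution for $(\varphi,f_{n+1},(n+1)\wedge g)$. This completes the
induction.

Step 2. By (\ref{gs}) and Lemma \ref{lim}(i), the increasing sequence
$\{u_{n+1}\}$ converges in $\VV$ to some $u$. Consequently
$(f_n)_{u_{n+1}}\to f_u$ in $m$-measure. For $\mu$-a.e.\ $\xi$ the intervals
$[\hat u_n(\xi),\hat u_{n+1}(\xi)]$ shrink to a finite point. By the continuity
of $g$,
\[
g_n(\cdot,\hat u_{n+1})\to g(\cdot,\lim_n\hat u_n)\quad\mu\mbox{-a.e.}
\]
Lemma \ref{lim}(ii) now shows that $\lim_n\hat u_n=\hat u$ and that $u$ solves
(\ref{main}).

Step 3. Let $(Y,Z)$ be a supersolution with $Y^-$ of class \Ds. By Corollary
\ref{low}, $Y\ge Y^{u_0}$. Suppose that $Y\ge Y^{u_n}$. Then
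$Y_{t-}\ge\hat u_n(t,X_t)$ $dA\,dP$-a.e. By (\ref{gn}), $(Y,Z)$ is a
supersolution for $(\varphi,f_n,g_n)$, and Corollary \ref{cmp} gives
$Y\ge Y^{u_{n+1}}$. Letting $n\to\infty$ we obtain $Y\ge Y^u$.

This argument uses only countably many almost sure identities and class \Ds\
properties of $u$ and the $u_n$. By Remark \ref{sx} it is also valid under
$P_{s,x}$ for a.e.\ $x$. This proves (ii).

Any solution of (\ref{main}) with the same or larger data gives a supersolution
of class \Ds. This proves (i) and the monotonicity in (iii). The uniqueness
statement is Corollary \ref{cmp}. The maximal solution is obtained from the data
$-\varphi$, $-f(\xi,-y,-z)$, $-g(\xi,-y)$.
\end{proof}

\begin{remark}
(a) Our diffuse measures are the soft measures of \cite{KSPA,KRJEE} that belong
to $\MM$. Indeed, sets of zero parabolic capacity are not hit by $(t,X_t)$, so by
(\ref{rev}) they are polar. Conversely, a soft measure $\mu$ has an additive
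functional (see \cite[Section 2]{KRJEE} for both facts). Then $Y^{G\mu}$ is of
class (D), and $\mu_c=0$ by Proposition \ref{str}(ii).

(b) Theorem \ref{thA} contains \cite[Theorem 4.7]{K}, with $w$ a multiple of
$\varrho^2$. Under the assumptions of \cite{K}, the measure $\mu$ is diffuse, and
strong solutions are solutions in our sense by \cite[Theorem 4.6]{K}. Conversely,
let $u$ satisfy (\ref{def}). Write $f_u=\gamma'+c_0u+c\cdot\sigma\nabla u$ with
$|\gamma'|\le\gamma$ and $|c_0|,|c|\le K$. The linear problem with these
coefficients and the measure $\theta\mu$ has a strong solution, which equals $u$
by Lemma \ref{lin}(iii).

(c) One may add to $f$ a term $f^1(\xi,y)$ of arbitrary growth which satisfies
(H3) and (H4) with respect to $m$. It is absorbed into $g(u)\mu$ on replacing
$\mu$ by $\mu+m$.

(d) The bound $\beta$ in (H3) cannot be multiplied by a continuous
$\psi(|y|)\ge0$ tending to infinity, however slowly. Take $g(y)=\psi(y^+)$, $f=0$
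and an essentially unbounded $\varphi\ge0$ in $L^1_w$. The function
$\psi_0=\inf\{\psi(y):y\ge S_T\varphi\}$ is essentially unbounded on $Q$. So there
is an absolutely continuous $\mu\in\MM^+$ with $\|\psi_0\mu\|=\infty$. A solution
would satisfy $u\ge S_T\varphi$, hence $\theta\ge\psi_0$, which is impossible.
\end{remark}

\section{Semilinear equations with general measure data}\label{sec5}

Now let $\mu=\mu_d+\mu_c\in\MM^+$ be arbitrary. We add one hypothesis.
\begin{enumerate}
\item[(H5)] For $\mu_c$-a.e.\ $\xi$, $|g(\xi,\cdot)|\le\beta(\xi)$ and the limits
$g(\xi,\pm\infty)$ exist. Moreover $g^*(\cdot,\hat h)\mu_d\in\MM$, where
$h=G(\beta\mu_c)$.
\end{enumerate}
This follows from (H3) if $\mu_c=0$. If $g$ is bounded, continuous in $y$ and has
limits at $\pm\infty$, then (H3)--(H5) hold for every $\mu\in\MM^+$.

Let $u$ satisfy (\ref{def}) with some $\theta$. By Proposition \ref{str}(iv), for
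$\mu_c$-a.e.\ $\xi$,
\begin{equation}\label{inf}
\mbox{the past limit of $g(\xi,u(\cdot))$ at $\xi$ is }
\begin{cases}g(\xi,+\infty)&\mbox{if }\theta(\xi)>0,\\
g(\xi,-\infty)&\mbox{if }\theta(\xi)<0.\end{cases}
\end{equation}
So for a solution, $\theta$ has at most three possible values at $\mu_c$-a.e.\
point. We first prescribe the concentrated part of $\theta\mu$.

\begin{lemma}\label{shift}
Assume {\rm(H1)--(H5)} and let $|\kappa|\le\beta\mu_c$. There is $u^\kappa\in\VV$
such that
\begin{equation}\label{uk}
u^\kappa=U\big(\varphi,f_{u^\kappa}m+g(\cdot,\hat u^\kappa)\mu_d+\kappa\big),
\end{equation}
and $(Y^{u^\kappa},Z^{u^\kappa})$ is the least solution of {\rm(\ref{bsde})},
driven by $A^{\mu_d}$, among those for which $(Y-Y^{G\kappa})^-$ is of class \Ds.
If $u'$ satisfies {\rm(\ref{uk})} with a concentrated measure $\kappa'\ge\kappa$
in place of $\kappa$, then $u^\kappa\le u'$.
\end{lemma}
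\begin{proof}
Let $v=G\kappa$ and
\[
\tilde f(\cdot,y,z)=f(\cdot,y+v,z+\sigma\nabla v),\qquad
\tilde g(\cdot,y)=g(\cdot,y+\hat v).
\]
Since $v\in\VV$, the function $\tilde f$ satisfies (H2). Since
$|\hat v|\le\hat h$ $\mu_d$-a.e., $\tilde g$ satisfies (H3) for $\mu_d$, with the
bound $\beta+g^*(\cdot,\hat h)$. It satisfies (H4) because $Y^v$ has bounded
paths. Let $\tilde u$ be the minimal solution for $\varphi,\tilde f,\tilde g,\mu_d$,
and put $u^\kappa=\tilde u+v$. Then (\ref{uk}) holds.

We have $dY^v=Z^vdB$ and $Y^v_T=0$. Hence $(Y,Z)$ solves (\ref{bsde}) if and only
if $(Y-Y^v,Z-Z^v)$ solves it with $\tilde f,\tilde g$, and the second assertion
follows from Theorem \ref{thA}(ii). It applies to $(Y^{u'},Z^{u'})$. Indeed, this
pair solves (\ref{bsde}) by Proposition \ref{rep} and (\ref{left}), and $u'-v$ is
the sum of $G(\kappa'-\kappa)\ge0$ and a function $U(\varphi,\nu)$ with $\nu$
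diffuse.
\end{proof}

Recall conditions (S) and (M) from the Introduction. Note that (M) implies (S).

\begin{theorem}\label{thB}
Assume {\rm(H1)--(H5)}.
\begin{enumerate}
\item[\rm(i)] If $g(\xi,\cdot)$ satisfies {\rm(S)} for $\mu_c$-a.e.\ $\xi$, then
{\rm(\ref{main})} has a solution.
\item[\rm(ii)] If $g(\xi,\cdot)$ satisfies {\rm(M)} for $\mu_c$-a.e.\ $\xi$, then
{\rm(\ref{main})} has a minimal solution.
\end{enumerate}
In both cases the solution obtained is of the form $u^\kappa$, so it has the
stochastic representation of Lemma \ref{shift}.
\end{theorem}
\begin{proof}
Sets are taken modulo $\mu_c$-null sets. Let $N_1=\{g(\cdot,-\infty)<0\}$ and
$N_2=Q\setminus N_1$. For Borel $H\subset N_2$ put
\[
\kappa_H=\big(g(\cdot,-\infty)\one_{N_1}+g(\cdot,+\infty)\one_H\big)\mu_c,\qquad
u_H=u^{\kappa_H}.
\]
Call $H$ {\it admissible} if $g(\xi,u_H(\cdot))$ has the past limit $0$ at
$\mu_c$-a.e.\ $\xi\in N_2\setminus H$. Under (S), at a point of $N_2$ either
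$g(\xi,+\infty)>0$ or $g(\xi,\cdot)\equiv0$. So by (\ref{inf}), $u_H$ solves
(\ref{main}) whenever $H$ is admissible. The set $N_2$ is admissible, which
proves (i).

Assume (M), and let $\xi\in N_2$. For each $\varepsilon>0$ there is $\delta>0$
such that $y\le y'$ and $g(\xi,y')<\delta$ imply $0\le g(\xi,y)<\varepsilon$.
Otherwise compactness of $[-\infty,\infty]$ would give $y\le y'$ with
$g(\xi,y')=0<g(\xi,y)$, contrary to (M). Therefore
\begin{enumerate}
\item[$(*)$] if $v\le v'$ and $g(\xi,v'(\cdot))$ has the past limit $0$ at
$\xi\in N_2$, then so has $g(\xi,v(\cdot))$.
\end{enumerate}
By Lemma \ref{shift}, $u_H$ increases with $H$. Together with $(*)$, this shows
that countable intersections of admissible sets are admissible. Hence some
admissible $H_0$ minimizes $\int_Hw\,d\mu_c$, and $H_0$ is contained in every
admissible set.

Let $u'$ be any solution, with density $\theta'$, and let
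$H=N_2\cap\{\theta'>0\}$. By (\ref{inf}), $\theta'\ge g(\cdot,-\infty)$ on $N_1$
and $\theta'=g(\cdot,+\infty)$ on $H$, $\mu_c$-a.e. Since $g\ge0$ on $N_2$, we have
$\theta'=0$ on $N_2\setminus H$. Thus $\theta'\mu_c\ge\kappa_H$, and Lemma
\ref{shift} gives $u_H\le u'$. By $(*)$ the set $H$ is admissible. So
$u_{H_0}\le u_H\le u'$, and $u_{H_0}$ is the minimal solution.
\end{proof}

We now show that the conditions in Theorems \ref{thA} and \ref{thB} are exact.

\begin{theorem}\label{thC}
\begin{enumerate}
\item[\rm(i)] A measure $\mu\in\MM^+$ is diffuse if and only if
{\rm(\ref{main})} has a solution for all $\varphi,f$ satisfying {\rm(H1), (H2)}
and all bounded $g$ that are continuous in $y$.
\item[\rm(ii)] Let $g:[-\infty,\infty]\to\R$ be continuous. Problem
{\rm(\ref{main})} has a solution for all $\varphi,f,\mu$ satisfying
{\rm(H1), (H2)} if and only if {\rm(S)} holds. It has a minimal solution for all
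such data if and only if {\rm(M)} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
The existence statements have been proved. In the counterexamples we take $f=0$.

(i) Let $\mu_c\ne0$ be carried by the polar set $N$. Take $\varphi=0$ and
$g(\xi,y)=\one_N(\xi)(1+|y|)^{-1}$. By (\ref{inf}), a solution has $\theta=0$
$\mu$-a.e. Then $u=0$, so $\theta=1$ on $N$, a contradiction.

(ii) Suppose that (S) fails. Then $g(+\infty)\le0\le g(-\infty)$, and
$g(y_1)\ne0$ for some $y_1\in\R$. Take $\varphi\equiv y_1$ and any nonzero
concentrated $\mu$. Again (\ref{inf}) forces $\theta=0$. Then $u\equiv y_1$ and
$\theta=g(y_1)\ne0$, so there is no solution.

Suppose finally that (S) holds and (M) fails. Then $g(-\infty)\ge0$ and
$c=g(+\infty)>0$. There are real numbers $y_1<y_0$ with $g(y_1)\ne0=g(y_0)$. This
follows from the intermediate value theorem if $g$ takes a negative value, and
from the failure of (M) otherwise.

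Take $\xi_i=(t_i,x_i)$ with $0<t_2<t_1<T$ and $|x_1-x_2|$ large. By
(\ref{aron}), the probability densities $p(\xi_1,T,\cdot)$ and $p(\xi_2,T,\cdot)$
are different, hence linearly independent. So there is a bounded $\varphi$ with
$S_T\varphi(\xi_1)=y_0$ and $S_T\varphi(\xi_2)=y_1$. Let
$\mu=k\delta_{\xi_1}+\delta_{\xi_2}$, where $kc\,p(\xi_2,\xi_1)=y_0-y_1$. By
(\ref{inf}), every solution has the form
\[
u=S_T\varphi+k\theta_1p(\cdot,\xi_1)+\theta_2p(\cdot,\xi_2),\qquad
\theta_1,\theta_2\in\{0,c\}.
\]
The pair $(\theta_1,\theta_2)=(0,c)$ gives a solution, because then
$\hat u(\xi_1)=y_0$. The pair $(c,0)$ gives a solution, because then
$\hat u(\xi_2)=y_0$. A solution lying below both would be bounded above near
$\xi_1$ and near $\xi_2$, so it would have $\theta_1=\theta_2=0$. But then
$\theta_2=g(y_1)\ne0$. Hence there is no minimal solution.
\end{proof}

The corresponding results on maximal solutions follow on replacing $g(\xi,y)$
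by $-g(\xi,-y)$. For unbounded $g$ and $\mu_c\ne0$ we do not claim that the
integrability condition in (H5) is necessary.

\section{Homographic approximation of the obstacle problem}

Let $f$ be Lipschitz with constant $K$, and let $h=U(\psi,\nu)$ with
$\psi\le\varphi$ in $L^1_w$ and $\nu\in\MM$. We assume that the measure
\[
\mu=(\nu-f_hm)^+=\Big(\frac{\partial h}{\partial t}+L_th+f_h\Big)^-
\]
is diffuse. By a solution of the obstacle problem we mean a pair $(u,\eta)$ such
that $\eta\in\MM^+$ is diffuse and
\begin{equation}\label{obs}
u=U(\varphi,f_um+\eta),\qquad u\ge h,\qquad\hat u=\hat h\quad\eta\mbox{-a.e.}
\end{equation}
For existence and uniqueness results for problems of this kind see
\cite{KSPA,KRJEE}. Our point here is the rate of the approximation. Let $v\ge0$
be the solution of $v=U(0,K(|v|+|\sigma\nabla v|)m+\mu)$.

\begin{theorem}
Problem {\rm(\ref{obs})} has a unique solution $(u,\eta)$, and
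$\eta\le\one_{\{\hat u=\hat h\}}\mu$. Let $u_n$ be the maximal solution of
{\rm(\ref{main})} with $g(\xi,y)=(1+n|y-\hat h(\xi)|)^{-1}$. Then
$u_n\downarrow u$,
\[
0\le u_n-u\le2e^{KT/2}\sqrt{v/n}\quad\mbox{a.e.},
\]
and
\[
\sup_{t\le T}\int|u_n-u|^2(t,x)w(x)\,dx+\int_Q|\nabla(u_n-u)|^2w\,dm
\le\frac{C\|\mu\|}{n}.
\]
\end{theorem}
\begin{proof}
Let $(u,\eta)$ and $(u',\eta')$ be two solutions. Then $dA^\eta$ vanishes on
$\{Y^u_{t-}>Y^{u'}_{t-}\}$, so Lemma \ref{mp} gives $u\le u'$. By symmetry
$u=u'$. Hence $A^\eta=A^{\eta'}$ and $\eta=\eta'$.

Define $u_n$ at first as the solution given by Lemma \ref{mono} for the
nonincreasing function $g_n=(1+n(y-\hat h)^+)^{-1}$. The pair $(Y^h,Z^h)$ is a
subsolution for $(\varphi,f,g_n)$. Since $\nu_c\le0$, the process $(Y^h)^+$ is of
class \Ds. Corollary \ref{cmp} gives $h\le u_{n+1}\le u_n$. So $u_n$ also solves
the problem with $g$. It is the maximal solution by Corollary \ref{cmp}, because
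$g\le g_n$.

Let $\theta_n=g_n(\cdot,\hat u_n)\in[0,1]$, and pass to a subsequence converging
weakly in $L^2(w\mu)$ to some $\theta$. By Lemma \ref{mono}(i),
$u_n\to u:=u_\theta$ in $\VV$ and in $\mu$-measure. The monotone sequence
$\hat u_n=u_n+\theta_nj$ converges $\mu$-a.e. So on $\{j>0\}$ the functions
$\theta_n$ converge in measure, necessarily to $\theta$. By (\ref{jump}),
$\hat u_n\downarrow\hat u$. Therefore $\theta_n\to0$ on $\{\hat u>\hat h\}$, and
$(u,\theta\mu)$ solves (\ref{obs}).

Write $Y=Y^{u_n}-Y^u\ge0$ and $Z=Z^{u_n}-Z^u$. For $\delta>0$ consider the process
\[
Y_t-\delta e^{K(T-t)}-(n\delta)^{-1}Y^v_t .
\]
Where its left limit is positive we have $\hat u_n-\hat h>\delta$, and so
$\theta_n-\theta\le(n\delta)^{-1}$. By the definition of $v$, Lemma \ref{mp}
applies with $N=K$, and the process is nonpositive. Optimizing over rational
$\delta$ we get $Y^2\le4e^{KT}Y^v/n$. This is the pointwise bound. It also gives
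$EY_\tau^2\le C\|\mu\|/n$ for all stopping times $\tau\le T$.

Finally, $(\hat u_n-\hat u)(\theta_n-\theta)\le(\hat u_n-\hat h)\theta_n\le1/n$.
By It\^o's formula, for $\tau$ in a localizing sequence,
\[
E\int_0^\tau|Z_t|^2dt\le EY_\tau^2+2KE\int_0^\tau Y_t(Y_t+|Z_t|)\,dt
+\frac2nEA^\mu_T .
\]
Young's inequality yields $E\int_0^T|Z_t|^2dt\le C\|\mu\|/n$. Since $q\ge C^{-1}w$,
the proof is complete.
\end{proof}

\end{document}
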